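\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\dv}{\operatorname{div}_\rho}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Beyond the Hardy barrier]{Beyond the Hardy barrier: the optimal criterion for essential self-adjointness of drift-diffusion operators on domains in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the essential self-adjointness of $H=-\frac1\rho\nabla\cdot\rho\D\nabla+V$ on bounded domains $\Omega\subset\R^d$. We weaken the inequality in the criterion of G.~Nenciu and I.~Nenciu, and show that the new inequality is the best possible for every value of its parameters. The proof uses Agmon weights which depend on the solution. It also gives criteria on arbitrary bounded domains, and shows that the potential $\frac34\dist(x,\partial\Omega)^{-2}$ is confining on every bounded Lipschitz domain. In addition, we find the exact degree of anisotropy up to which the weak anisotropic Hardy inequality holds on $\cC^{1,\epsilon}$ domains.
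\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

This paper is concerned with the essential self-adjointness, on $\cC_0^\infty(\Omega)\subset L^2(\Omega;\rho\,dx)$, of the drift-diffusion operator
\begin{equation}\label{I:H}
H=H_0+V,\qquad H_0=-\frac1\rho\nabla\cdot\rho\D\nabla .
\end{equation}
Here $\Omega\subset\R^d$ is a bounded domain, $\rho>0$, $\D$ is a positive definite matrix function and $V$ is real. The answer depends on how these coefficients behave as $\delta(x)=\dist(x,\partial\Omega)$ tends to zero.

In one dimension the question is settled by Weyl's theory \cite{RS}. In higher dimensions the usual route combines a Hardy inequality for $H_0$ with Agmon's exponential estimates \cite{Ag}; see \cite{NN1}, \cite{NN2}, \cite{PRS}, and also \cite{Br}. For anisotropic $\D$ the strongest result known to us is that of Nenciu and Nenciu \cite[Theorems 4.5 and 4.6]{NN3}. Let $\partial\Omega$ be $\cC^2$, let $\rho\asymp\delta^\gamma$, $\nabla\delta\cdot\D\nabla\delta=a\delta^\beta$ and $V\geq v\delta^{\beta-2}$, and let $q\in[0,1)$ measure the coupling between the normal and tangential blocks of $\D$. All these parameters may depend on $x$. Under mild regularity conditions, and with an upper bound on $\|\D\|$ if $\beta$ is not constant, they prove that $H$ is essentially self-adjoint if
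\begin{equation}\label{I:old}
(1-q)(\beta+\gamma-1)^2+\frac{4v}{a}\geq(2-\beta)^2\qquad\text{where }\beta<2 .
\end{equation}
The first term is the height of the Hardy barrier. On rough domains the same route was taken by Ward \cite{Wa} and Robinson \cite{Ro1}, \cite{Ro2}. Their conditions involve the Hardy constant of the domain, which can be arbitrarily small.

Our aim is to show that the Hardy barrier is not the quantity which decides the problem. The main result, Theorem \ref{M}, replaces \eqref{I:old} by
\begin{equation}\label{I:new}
(1-q)(\beta+\gamma-1)^2+q\min\big\{(\beta+\gamma-1)_+,\,2-\beta\big\}^2+\frac{4v}{a}\geq(2-\beta)^2 .
\end{equation}
For instance, if $\rho=1$ and $V=0$, then \eqref{I:old} requires $\beta\geq1+(1+\sqrt{1-q})^{-1}$, while \eqref{I:new} requires $\beta\geq\frac32$ whatever $q$ is. No further improvement is possible: for all constants violating \eqref{I:new} there is an operator on the unit disc, in the class of \cite{NN3}, which is not essentially self-adjoint. The new term needs a bound on the tangential variation of $\gamma$, of the kind that \cite{NN3} needs for $\beta$. This bound is automatic if $\gamma$ is constant or $\|\D\|\leq C\delta^\beta$, and we show that it cannot be omitted.

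The method also works without any Hardy inequality. If $\rho=1$, $\|\D\|\leq C\delta^\beta$ and $|\{\delta<\nu\}|\leq C\nu^\sigma$, then $H_0$ is essentially self-adjoint for $\beta\geq2-\sigma/2$, with no other condition on $\Omega$. Moreover the condition $V\geq\frac34\delta^{-2}$ for $-\Delta+V$, together with the logarithmic corrections of \cite{NN1}, extends from $\cC^2$ to Lipschitz domains.

The new ingredient is an Agmon weight depending on the size of the solution $\psi$. In effect we test the equation with $|\psi|^{p-2}\psi$, where $p\in(1,2]$ varies from point to point. With constant $p$ such test functions are classical. They occur in the $L^p$ Liouville theorem \cite{Ya}, in the $L^p$ theory of form-bounded potentials \cite{LS}, in sharp growth estimates for subsolutions \cite{ACR}, and on incomplete manifolds in \cite{BV}. Conditions on the size of the boundary are known to give essential self-adjointness when a small set is removed from a complete manifold; see \cite{Ma}, \cite{BLV}.

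The paper is organized as follows. Section \ref{S:2} lists the assumptions. Section \ref{S:3} treats the Hardy inequality and answers the question of \cite{NN3} about $\cC^{1,\epsilon}$ boundaries. The criteria for essential self-adjointness are proved in Section \ref{S:4}. Section \ref{S:5} contains the proof of optimality, a necessary and sufficient condition for regular $\D$, and the applications.

\section{The setting}\label{S:2}

Throughout, $\Omega\subset\R^d$ is a bounded domain, $\rho>0$ and the real symmetric matrix $\D>0$ are locally Lipschitz on $\Omega$, and $V\in L^\infty_{loc}(\Omega;\R)$. The forms of $H$ and $H_0$ are $h$ and $h_0$, and $h[\varphi]=h[\varphi,\varphi]$. We put
\[
\Gamma_\nu=\{x\in\Omega\,|\,\delta(x)<\nu\},\qquad \tau=\max\Big\{1,\ln\frac1\delta\Big\},\qquad \Sigma_l=\{l\leq\tau<l+1\}.
\]
The norms of $L^2(\Omega;\rho\,dx)$ and $L^2(\Sigma_l;\rho\,dx)$ are $\|\cdot\|$ and $\|\cdot\|_l$, where $l$ always runs over large integers. Further,
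\[
|Y|_\D^2=Y\cdot\D Y,\qquad |X|^2_{\D^{-1}}=X\cdot\D^{-1}X,\qquad \dv X=\rho^{-1}\nabla\cdot(\rho X).
\]
Pointwise relations hold almost everywhere, and $c,C$ denote positive constants which may change from line to line.

Fix $0<s<1$ and $0<\nu_0<e^{-1}$. A function $f$ on $\Gamma_{\nu_0}$ is called \emph{regular} if it is bounded, locally Lipschitz and $|\nabla f|\leq C\delta^{-s}$.

\medskip\noindent\textbf{Assumption A.} We have $|\Gamma_\nu|\leq C\nu$ for all $\nu$, and on $\Gamma_{\nu_0}$
\begin{equation}\label{S:A}
\rho=r\delta^\gamma,\qquad |\nabla\delta|^2_\D\leq a\delta^\beta,
\end{equation}
where $\beta$, $\gamma$, $\ln a$ and $\ln r$ are regular.

\medskip\noindent\textbf{Assumption Q.} There are a function $0\leq q<1$ with $\ln(1-q)$ regular, and a bounded, locally Lipschitz vector field $\bn$ on $\Gamma_{\nu_0}$, such that
\begin{equation}\label{S:Q}
\bn\cdot\nabla\delta=1+O(\delta^{1-s}),\quad \nabla\cdot\bn=O(\delta^{-s}),\quad (1-q)a\delta^\beta|\bn|^2_{\D^{-1}}\leq1+O(\delta^{1-s}).
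\end{equation}

\medskip\noindent\textbf{Assumptions $\mathbf T_\beta$ and $\mathbf T_\gamma$.} On $\Gamma_{\nu_0}\cap\{\beta<2\}$ we have, respectively,
\begin{equation}\label{S:T}
|\nabla\beta|_\D\leq C\delta^{\beta/2-s},\qquad |\nabla\gamma|_\D\leq C\delta^{\beta/2-s}.
\end{equation}

\medskip
In \cite{NN3} the boundary is $\cC^2$, and $a$ and $q$ are defined by
\begin{equation}\label{S:NN}
|\nabla\delta|_\D^2=a\delta^\beta,\qquad (1-q)a\delta^\beta|\nabla\delta|^2_{\D^{-1}}=1 .
\end{equation}
So Assumptions A and Q of that paper imply ours, with $\bn=\nabla\delta$. Its Theorem 4.6 also assumes $|\nabla\beta|\leq C\delta^{-s_\beta}$ and, where $\beta<2$, $\|\D\|\leq C\delta^{\beta+s_\beta-s}$, for some $s_\beta\leq s$. This implies $\mathrm T_\beta$.

After decreasing $\nu_0$ we may suppose that $\beta,\gamma,\ln a,\ln(1-q)$ and $\bn$ are bounded and locally Lipschitz on all of $\Omega$. We shall use the abbreviations
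\begin{equation}\label{S:kb}
k=\frac{\beta+\gamma-1}2,\qquad b=\frac{(2-\beta)_+}2,\qquad N=a\delta^{\beta-2},\qquad \be=(1-q)a\delta^{\beta-1}\bn .
\end{equation}
Then $1+N\asymp e^{2b\tau}$ and $|\be|\leq C\delta N$. On $\Gamma_{\nu_0}$ we have $|\nabla\tau|_\D^2\leq N$ and $\rho\be=(1-q)ar\delta^{2k}\bn$. Hence Assumptions A and Q give, on $\Gamma_{\nu_0}$,
\begin{equation}\label{S:e}
\begin{gathered}
\dv\be=(1-q)N\big(2k+O(\tau\delta^{1-s})\big),\qquad
\be\cdot\nabla\tau=-(1-q)N\big(1+O(\delta^{1-s})\big),\\
|\be|^2_{\D^{-1}}\leq(1-q)N\big(1+O(\delta^{1-s})\big).
\end{gathered}
\end{equation}

\section{Weak anisotropic Hardy inequality below $\cC^2$}\label{S:3}

The following lemma and its proof are those of \cite[Theorem 3.1]{NN3}, with $\bn$ in place of $\nabla\delta$.

\begin{lemma}\label{H}
Under Assumptions A and Q, for all small $\nu>0$ and all $\varphi\in\cC_0^\infty(\Omega)$,
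\begin{equation}\label{H:H}
h_0[\varphi]\geq\int_{\Gamma_\nu}(1-q)N\Big(k^2+\frac1{8\tau^2}\Big)|\varphi|^2\rho\,dx-C_\nu\int_{\Omega\setminus\Gamma_\nu}|\varphi|^2\rho\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Expanding $\int|\nabla\varphi+\varphi\D^{-1}X|_\D^2\,\rho\,dx\geq0$ gives
\[
h_0[\varphi]\geq\int\big(\dv X-|X|^2_{\D^{-1}}\big)|\varphi|^2\rho\,dx .
\]
For $X=(k+\frac1{2\tau})\be$, \eqref{S:e} shows that on $\Gamma_{\nu_0}$ the bracket is at least $(1-q)N\big(k^2+\frac1{4\tau^2}-C\tau\delta^{1-s}\big)$. It is bounded on compact sets.
\end{proof}

It is asked in \cite[Section 5]{NN3} whether \eqref{H:H} persists for $\cC^{1,\epsilon}$ boundaries. For $\D=\delta^\beta\mathbf 1$ with constant $\beta$ and $\rho=1$, the Hardy constant at such a boundary is known to equal $k^2$ \cite{LP}, \cite{DPD}. In general the answer depends on the anisotropy of $\D$.

\begin{theorem}\label{Heps}
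Let $0<\epsilon<1$ and let $\partial\Omega$ be $\cC^{1,\epsilon}$. Suppose that Assumption A holds, that $0\leq q<1$ with $\ln(1-q)$ regular, and that on $\Gamma_{\nu_0}$
\[
(1-q)a\delta^\beta|\nabla\delta|^2_{\D^{-1}}\leq1,\qquad \D\geq c\,\delta^{\beta+\theta}\mathbf 1 .
\]

i. If $\theta<\frac{2\epsilon}{1-\epsilon}$, then Assumption Q holds after increasing $s<1$. In particular \eqref{H:H} holds.

ii. If $\theta=\frac{2\epsilon}{1-\epsilon}$, then \eqref{H:H} can fail, even if $\delta\in\cC^2(\Gamma_{\nu_0})$, $\D\in\cC^1$, $\rho=1$, and \eqref{S:NN} holds with $a=1$ and $\beta=q=0$.
\end{theorem}

\begin{proof}
i. Choose $1\leq p<\frac1{1-\epsilon}$ with $p\epsilon>\theta/2$, and let $\varrho=\frac12\delta(x)^p$. Let $\delta$ be differentiable at $x$ and $y$, with $|x-y|\leq\varrho$, and put $\omega=|\nabla\delta(x)-\nabla\delta(y)|$. The vector $\nabla\delta(x)$ is the inner normal at the boundary point $x-\delta(x)\nabla\delta(x)$, and likewise for $y$. So $\omega\leq C(2\varrho+\delta(x)\omega)^\epsilon$, which gives
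\[
\omega\leq C\varrho^\epsilon+C\delta(x)^{\epsilon/(1-\epsilon)}\leq C\varrho^\epsilon .
\]
With a standard mollifier $j$, define $\bn(x)=\int\varrho^{-d}j\big((x-y)/\varrho\big)\nabla\delta(y)\,dy$. The $x$-gradient of the kernel has integral zero and $L^1$ norm at most $C/\varrho$. Therefore
\[
|\bn-\nabla\delta|\leq C\delta^{p\epsilon},\qquad|\nabla\cdot\bn|\leq C\delta^{-p(1-\epsilon)},\qquad \delta^{\beta/2}|\bn-\nabla\delta|_{\D^{-1}}\leq C\delta^{p\epsilon-\theta/2},
\]
and \eqref{S:Q} follows.

ii. Let $m=(1-\epsilon)/\epsilon$ and $\mathbf u(y)=(\sin y,\cos y)$. Define a plane arc by $P(0)=0$ and $P'(y)=|y|^m\mathbf u'(y)$ for small $|y|$. Its normal is $\mathbf u(y)$ and its arc length from $0$ is $\epsilon|y|^{1/\epsilon}$, so it is a concave $\cC^{1,\epsilon}$ graph. Complete it to the boundary, smooth away from $0$, of a simply connected domain $\Omega$ lying locally above the arc.

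Near $0$ the map $x=P(y)+t\mathbf u(y)$, $t>0$, is a $\cC^1$ change of variables with Jacobian $J=t+|y|^m$. There $\delta=t$ and $\nabla\delta=\mathbf u(y)$, so $\delta\in\cC^2(\Gamma_{\nu_0})$ for small $\nu_0$. Let $\mathbb P$ be the projection onto $\nabla\delta$, and take $\D=\mathbb P+c_0\delta^{2/m}(\mathbf 1-\mathbb P)$ near $\partial\Omega$. For real $\varphi$ supported near $0$,
\[
\frac{h_0[\varphi]}{\int\delta^{-2}\varphi^2dx}=\frac{\iint\big(J\varphi_t^2+c_0t^{2/m}J^{-1}\varphi_y^2\big)dt\,dy}{\iint Jt^{-2}\varphi^2\,dt\,dy}.
\]
Take $\varphi=f(t)g(y)$, where $f\in\cC_0^\infty(0,1)$ satisfies $\int tf'^2dt<\frac18\int t^{-1}f^2dt$; a long bump in the variable $\ln t$ will do. If $g\in\cC_0^\infty(0,y_1)$ with $y_1$ small, and then $c_0$ is small, the right side is less than $\frac18$. It is invariant under $(t,y)\mapsto(\lambda t,\lambda^{1/m}y)$, so the support can be moved arbitrarily close to $0$. But \eqref{H:H} would make the quotient at least $\frac14$.
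\end{proof}

\section{Essential self-adjointness of drift-diffusion operators}\label{S:4}

By an \emph{$E$-solution} we mean a real $\psi\in L^2(\Omega;\rho\,dx)$ with $H^*\psi=E\psi$. By interior elliptic regularity such a $\psi$ is $\cC^1$, and the equation can be tested with compactly supported Lipschitz functions. If $H$ is bounded below, it is essentially self-adjoint as soon as $0$ is the only $E$-solution for some $E$ below its lower bound \cite[Theorem X.26]{RS}. We shall use the cut-off functions
\[
\phi_l=\min\{1,(l+1-\tau)_+\}.
\]

Our criteria rest on the next lemma. For $\alpha=1$ it is the usual Agmon estimate combined with a Hardy inequality, as in \cite[Lemmas 4.1 and 4.2]{NN3}.

\begin{lemma}\label{BI}
Let $B\geq0$ be locally Lipschitz, with
\begin{equation}\label{E:B}
|\nabla\tau|_\D+|\nabla B|_\D\leq Ce^B,\qquad V\geq-Ce^{2B}.
\end{equation}
Let $\psi$ be an $E$-solution, $G$ a locally Lipschitz function, and $X$ a locally Lipschitz vector field with $|X|_{\D^{-1}}\leq Ce^B$. Assume the following.

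(a) On $\{\psi\neq0\}$ we have $2\nabla G=(1-\alpha)\nabla\psi/\psi+Y$, with $\alpha>0$ and $Y$ measurable.

(b) On $\{\psi\ne0\}$ we have $\cB-E\geq1-e^{2G}U$, where $0\leq U\in L^\infty(\Omega)$ and
\begin{equation}\label{E:cB}
\cB=V+\dv X-\frac{(1+\alpha)^2}{4\alpha}|X|^2_{\D^{-1}}+\frac{1-\alpha}{2\alpha}X\cdot Y-\frac1{4\alpha}|Y|_\D^2 .
\end{equation}

(c) $\|e^{2B-2G}\psi\|_l\leq C\big(m_l\|\psi\|_l+m_l^{1/2}\big)$, where $m_l>0$ and $\sum_l1/m_l=\infty$.

\noindent Then $\int e^{-2G}\psi^2\rho\,dx\leq\int U\psi^2\rho\,dx$.
\end{lemma}

\begin{proof}
Let $n_l=\|\psi\|_{l-1}+\|\psi\|_l+\|\psi\|_{l+1}$. Since $\sum n_l^2<\infty$, we have $\liminf m_ln_l^2=0$. By \eqref{E:B}, the function $\zeta=e^{-B}(\phi_{l+1}-\phi_{l-1})$ satisfies $|\nabla\zeta|_\D\leq C$ and $(E-V)\zeta^2\leq C$. Testing the equation with $\zeta^2\psi$ and using the Schwarz inequality gives
\begin{equation}\label{E:Cacc}
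\big\|e^{-B}|\nabla\psi|_\D\big\|_l\leq Cn_l .
\end{equation}

Now test the equation with $\phi_le^{-2G}\psi$, and add the identity $\int\dv(\phi_le^{-2G}\psi^2X)\rho\,dx=0$. Recall that $\nabla\psi=0$ a.e.\ on $\{\psi=0\}$. With $\xi=\nabla\psi/\psi$ we obtain
\begin{multline*}
\int_{\{\psi\neq0\}}\phi_le^{-2G}\psi^2\Big[\alpha|\xi|_\D^2+\xi\cdot\big((1+\alpha)X-\D Y\big)+\dv X-X\cdot Y+V-E\Big]\rho\,dx\\
=-\int e^{-2G}\psi\,(\D\nabla\psi+\psi X)\cdot\nabla\phi_l\,\rho\,dx .
\end{multline*}
The minimum of the square bracket over $\xi\in\R^d$ is $\cB-E$. By \eqref{E:B}, \eqref{E:Cacc} and (c), the right side is at most
\[
C\|e^{2B-2G}\psi\|_l\,n_l\leq C\big(m_ln_l^2+m_l^{1/2}n_l\big),
\]
which tends to zero along a subsequence. The claim follows from (b) and monotone convergence.
\end{proof}

We begin with the simpler case $X=0$, in which nothing is assumed about $\partial\Omega$. The function $F$ below is an Agmon distance for $V$, and $K$ measures how small the boundary layers are.

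\begin{theorem}\label{Rough}
Let $B\geq0$ be locally Lipschitz and satisfy \eqref{E:B}. Let $F\geq1$ be locally Lipschitz with $V\geq|\nabla F|_\D^2-C$, and let $K\geq0$ be measurable. If
\begin{equation}\label{E:K}
\sup_l\int_{\Sigma_l\cap\{K>0\}}e^{2B+2K}\rho\,dx<\infty,\qquad\sum_l\,\inf_{\Sigma_l}\exp\Big(2\sqrt{F^2+K^2}-2B\Big)=\infty,
\end{equation}
then $H$ is essentially self-adjoint.
\end{theorem}

\begin{proof}
Clearly $H$ is bounded below. Given an $E$-solution $\psi$, put
\[
w=\max\{\ln|\psi|,F\},\qquad 2G=w+\frac{F^2}w,\qquad X=0 .
\]
Then (a) holds with $\alpha=F^2/w^2$ and $Y=2(F/w)\nabla F$. Thus $\cB=V-|\nabla F|_\D^2\geq-C$, and (b) holds with $U=0$ if $E$ is negative enough.

Let $L=\sqrt{F^2+K^2}$, so that $F^2=(L+K)(L-K)$. If $w\geq L+K$, which is always the case when $K=0$, then $2G\geq2L$, because $t+F^2/t$ increases for $t\geq F$. Otherwise $|\psi|e^{-2G}\leq e^{-F^2/w}\leq e^{K-L}$. With $m_l=\sup_{\Sigma_l}e^{2B-2L}$ this gives
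\[
e^{2B-2G}|\psi|\leq m_l|\psi|+m_l^{1/2}e^{B+K}\mathbf 1_{\{K>0\}}\qquad\text{on }\Sigma_l .
\]
So (c) follows from \eqref{E:K}, and Lemma \ref{BI} gives $\psi=0$.
\end{proof}

\begin{corollary}\label{Mink}
Suppose that $|\Gamma_\nu|\leq C\nu^\sigma$, and that $\rho\leq C\delta^\gamma$ and $|\nabla\delta|^2_\D\leq a\delta^\beta$ on $\Gamma_{\nu_0}$. Here $\ln a$ is bounded, and $\beta,\gamma$ are bounded, locally Lipschitz and satisfy \eqref{S:T}. Let $b,N$ be as in \eqref{S:kb}, and let $\ell=\min\{b,\frac12(\beta+\gamma+\sigma-2)_+\}$. If $V\geq(b^2-\ell^2)N-C$ on $\Gamma_{\nu_0}$, then $H$ is essentially self-adjoint.
\end{corollary}

\begin{proof}
Extend $\beta,\gamma$ to $\Omega$ as in Section \ref{S:2}. Take $B=b\tau$ and $K=\ell\tau$. Then \eqref{E:B} follows from \eqref{S:T}. Where $\ell>0$ we have $2(b+\ell)\leq\gamma+\sigma$, which gives the first condition in \eqref{E:K}. Put
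\[
\omega=\sqrt{b^2-\ell^2},\qquad F=1+\int_1^\tau(\omega-t^{-2})_+\,dt .
\]
Then $F$ is locally Lipschitz and $F\geq\omega\tau-C$, which gives the second condition. Where $\omega\leq\tau^{-2}$ we have $F=1$. Elsewhere \eqref{S:T} gives $|\nabla\omega|_\D\leq C\tau^2\delta^{1-s}N^{1/2}$, so for small $\delta$
\[
|\nabla F|_\D\leq(\omega-\tau^{-2}+C\tau^3\delta^{1-s})N^{1/2}\leq\omega N^{1/2}.\qedhere
\]
\end{proof}

We come to the main result, in which the volume of the boundary layers and the Hardy vector field are used together.

\begin{theorem}\label{M}
Suppose that Assumptions A, Q and $\mathrm T_\beta$ hold. Put $\ell=k_+$ if $\mathrm T_\gamma$ holds, and $\ell=0$ otherwise. If on $\Gamma_{\nu_0}$
\begin{equation}\label{E:M}
V\geq N\big(\Theta-C\tau^{-4}\big)-C,\qquad\text{where}\quad\Theta=b^2-(1-q)k^2-q\min\{b,\ell\}^2,
\end{equation}
then $H$ is essentially self-adjoint.
\end{theorem}

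Where $\beta\geq2$, \eqref{E:M} only says that $V$ is bounded below. Where $\beta<2$, the inequality $v/a\geq\Theta$ is \eqref{I:new} for $\ell=k_+$ and \eqref{I:old} for $\ell=0$. So the theorem contains \cite[Theorems 4.5 and 4.6]{NN3}. It also applies to the $\cC^{1,\epsilon}$ domains of Theorem \ref{Heps}\,i.

\begin{proof}
Since $\Theta\geq-(1-q)k^2$, Lemma \ref{H} shows that $H$ is bounded below. By the choice of $\ell$,
\begin{equation}\label{E:tame}
|\nabla b|_\D+|\nabla\ell|_\D\leq C\delta^{1-s}N^{1/2}\qquad\text{on }\{b>0\}.
\end{equation}
Hence $B=b\tau$ satisfies \eqref{E:B}. Let $\psi$ be an $E$-solution and let $R\geq1$. The constants in Steps 1--3 do not depend on $E$, $\psi$ or $R$.

\emph{Step 1: the choice of $G$ and $X$.} Let $L=2+\sup(b+\ell)$, $\vartheta(t)=(Lt)^{-2}$ and $\tilde b=(1-\vartheta(\tau))b$. Define
\begin{gather*}
w=\ln\max\Big\{1,\frac{|\psi|}R\Big\},\qquad\Lambda=\frac{w^2}{1+w},\qquad W=(b+\ell)\tau,\qquad\lambda=\frac{2\min\{b,\ell\}}{b+\ell},\\
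M=2\int_1^\tau\big((1-\vartheta(t))b-\ell\big)_+dt,\qquad\chi=k-\frac{\min\{\tilde b,\ell\}^2}\ell .
\end{gather*}
Here $0/0$ means $0$, and $b,\ell$ are evaluated at $x$ in the integral. We take
\begin{equation}\label{E:G}
2G=M+\lambda\min\{\Lambda,W\},\qquad X=\chi\be .
\end{equation}
Both are locally Lipschitz, because $\lambda\min\{\Lambda,W\}$ is a Lipschitz function of $(b\tau,\ell\tau,\Lambda)$ and $\chi$ is a Lipschitz function of $(k,\tilde b,\ell)$. Since $\vartheta$ is integrable and $2(b-\ell)_+\tau+\lambda W=2B$,
\begin{equation}\label{E:GB}
0\leq2B-2G\leq C+\lambda(W-\Lambda)_+ .
\end{equation}
Also $|\be\cdot\nabla\chi|\leq CN(\delta^{1-s}+b\tau^{-3})$. By \eqref{S:e}, $|\dv X|+|X|^2_{\D^{-1}}\leq CN$.

We split $\Omega$ into
\[
\Omega_0=\{b=0\},\qquad\Omega_1=\{b>0,\ \Lambda<W\},\qquad\Omega_2=\{b>0,\ \Lambda\geq W\}.
\]

\emph{Step 2: the sets $\Omega_0$ and $\Omega_2$.} Here we take $\alpha=1$ and $Y=2\nabla G$. On $\Omega_0$ we have $G=0$ and $N\leq C$, so $\cB\geq-C$. On $\Omega_2$ we have $2G=M+2\min\{b,\ell\}\tau$, so $|Y|_\D^2\leq CN$ by \eqref{E:tame}, and $\cB\geq-Ce^{2B}$. Together with \eqref{E:GB} and $\Lambda\geq W>0$ this gives
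\begin{equation}\label{E:O2}
\cB\geq-C_2e^{2G}\quad\text{and}\quad|\psi|>R\qquad\text{on }\Omega_2 .
\end{equation}

\emph{Step 3: the set $\Omega_1$.} Here (a) holds with
\[
\alpha=1-\lambda\big(1-(1+w)^{-2}\big),\qquad Y=\nabla M+\Lambda\nabla\lambda=\mu\nabla\tau+Y',\qquad\mu=2(\tilde b-\ell)_+ .
\]
As a function of $(b,\ell)$, $M$ has Lipschitz constant $C\tau$ and $\lambda$ has local Lipschitz constant $C/(b+\ell)$. Since $\Lambda<(b+\ell)\tau$, \eqref{E:tame} gives $|Y'|_\D\leq C\tau\delta^{1-s}N^{1/2}$. Since $\Lambda>w-1$, we have $1+w<2+W\leq L\tau$. Writing $\vartheta=\vartheta(\tau)$, we deduce that $1-\alpha\leq(1-\vartheta)\lambda\leq2\min\{\tilde b,\ell\}/(\tilde b+\ell)$. As $\lambda\leq 1$, it follows that
\begin{equation}\label{E:alpha}
1\geq\alpha\geq\max\Big\{\vartheta,\ \frac{|\tilde b-\ell|}{\tilde b+\ell}\Big\}.
\end{equation}
In particular $\cB$ is bounded on $\Omega_1\setminus\Gamma_{\nu_0}$. On $\Omega_1\cap\Gamma_{\nu_0}$ we insert \eqref{S:e} into \eqref{E:cB}, and use $1/\alpha\leq C\tau^2$ in the error terms. The result is
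\begin{gather*}
\cB\geq V+N\big(P-Cb\tau^{-3}-C\tau^3\delta^{1-s}\big),\\
P=(1-q)\Big(2k\chi-\frac{(1+\alpha)^2}{4\alpha}\chi^2-\frac{1-\alpha}{2\alpha}\chi\mu\Big)-\frac{\mu^2}{4\alpha}.
\end{gather*}
There are three cases.
\begin{itemize}
\item If $\ell=0$, then $\alpha=1$, $\chi=k$ and $\mu=2\tilde b$. So $P=(1-q)k^2-\tilde b^2$.
\item If $0<\ell=k\leq\tilde b$, then $\chi=0$. By \eqref{E:alpha}, $P=-(\tilde b-k)^2/\alpha\geq k^2-\tilde b^2$.
\item If $\ell=k>\tilde b$, then $\mu=0$ and $\chi=(k^2-\tilde b^2)/k$. The function $(1+\alpha)^2/(4\alpha)$ decreases on $(0,1]$, so by \eqref{E:alpha} it is at most $k/\chi$. Hence $P\geq(1-q)(k^2-\tilde b^2)$.
\end{itemize}
In each case $-P\leq(1-q)(\tilde b^2-k^2)+q(\tilde b^2-\ell^2)_+$. On the other hand $\Theta=(1-q)(b^2-k^2)+q(b^2-\ell^2)_+$. Therefore $\Theta+P\geq(1-q)(b^2-\tilde b^2)\geq cb^2\tau^{-2}$, and \eqref{E:M} yields
\[
\cB\geq N\tau^{-4}\big(cB^2-CB-C\big)-C .
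\]
The bracket is positive when $B$ is large, and $N\leq Ce^{2B}$ is bounded when it is not. So $\cB\geq-C_1$ on $\Omega_0\cup\Omega_1$.

\emph{Step 4: conclusion.} Fix $E\leq-C_1-1$ below the lower bound of $H$. By Steps 2 and 3, (b) holds with $U=C_2\mathbf 1_{\{|\psi|>R\}}$. From \eqref{E:GB}, $\Lambda>w-1$ and $|\psi|\leq Re^w$ we get
\[
e^{2B-2G}|\psi|\leq C|\psi|+CRe^W\mathbf 1_{\{\lambda>0\}} .
\]
Where $\lambda>0$ we have $2(b+\ell)=\gamma+1$, so $e^{2W}\rho\leq C/\delta$. Since $\int_{\Sigma_l}\delta^{-1}dx\leq C$, (c) holds with $m_l=1$. Lemma \ref{BI} and $G\leq B$ now give
\[
\int e^{-2B}\psi^2\rho\,dx\leq C_2\int_{\{|\psi|>R\}}\psi^2\rho\,dx .
\]
Letting $R\to\infty$ we find $\psi=0$.
\end{proof}

\section{Comments, extensions, open problems}\label{S:5}

1. We first show that neither the threshold $\Theta$ nor Assumptions $\mathrm T_\beta$, $\mathrm T_\gamma$ are artifacts of the proof. In this comment $\Theta$ is computed with $\ell=k_+$.

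\begin{theorem}\label{Opt}
Let $\Omega$ be the unit disc, with polar angle $y$. Assume one of the following.

i. $\beta<2$, $\gamma$, $q\in[0,1)$ and $v<\Theta$ are constants.

ii. $q\in(0,1)$ is constant, $\beta$ and $\gamma$ are smooth functions of $y$ with $0\leq k<b$, and $v=\Theta=b^2-k^2$ is not constant.

\noindent Then there are smooth $\rho,\D$ satisfying Assumptions A, Q and \eqref{S:NN} with $a=1$, and a potential with $V\geq vN$ near $\partial\Omega$, for which $H$ is not essentially self-adjoint.
\end{theorem}

Part i says that \eqref{I:new} is optimal for all values of the parameters. In part ii either $\beta$ or $\gamma$ may be taken constant, so both bounds in \eqref{S:T} are needed.

\begin{proof}
We define the coefficients for large $\tau$, and extend them arbitrarily inside. Let $\rho=\delta^\gamma/(1-\delta)$. If $q=0$, let $\D=\delta^\beta\mathbf 1$. If $q>0$, define $\D$ by
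\[
|\nabla u|_\D^2=N\big[(1-q)u_\tau^2+q(Zu)^2\big],\qquad Z=\partial_\tau+\eta\,\partial_y ,
\]
with a smooth nonvanishing function $\eta(\tau,y)$ to be chosen. Then \eqref{S:NN} holds. With $B=b\tau$ and $K=k\tau$ we have $N=e^{2B}$ and $N\rho\,dx=e^{-2K}d\tau\,dy$. For $u=e^{K+S}$ one computes $H_0u+N\cV u=0$, where
\begin{equation}\label{C:V}
\cV=(1-q)\big[S_\tau^2-k^2+S_{\tau\tau}\big]+q\big[(ZS)^2-(ZK)^2+(Z+\eta_y)Z(S+K)\big].
\end{equation}

We shall find $\eta$ and $S$ such that
\begin{equation}\label{C:goal}
\cV\geq v,\qquad\iint e^{2S-2B}d\tau\,dy<\infty,\qquad\iint e^{2S}d\tau\,dy=\infty
\end{equation}
on a region $\{\tau>\tau_0,\ y\in I\}$. Here $I$ is the whole circle or an arc $|y|\leq y_1$. In the second case $u$ and $\nabla u$ will decay faster than any exponential of $\tau$ for $|y|\geq y_1/2$.

This is enough. Put $V=N\cV$ for $y\in I$ and $V=vN$ otherwise. Multiply $u$ by a cut-off in $\tau$ and, if $I$ is an arc, by a cut-off in $y$ equal to $1$ for $|y|\leq y_1/2$. The product $\tilde u$ lies in the domain of $H^*$, and $\int N\tilde u^2\rho\,dx=\infty$. Since $\Theta+(1-q)k^2\geq(1-q)b^2$, we may assume, after increasing $v$ in case i, that $\inf(v+(1-q)k^2)>0$. Then Lemma \ref{H} gives $c\int N|\varphi|^2\rho\,dx\leq h[\varphi]+C\|\varphi\|^2$ on $\cC_0^\infty(\Omega)$. So $\tilde u$ is not in the domain of the closure of $H$.

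In case i we choose $\kappa\in(0,b)$ close to $b$.

\emph{Case i, with $q=0$ or $0\leq k\leq b$.} Take $\eta=1$ and $S=\kappa\tau$. Then $\cV=\kappa^2-k^2$, which is close to $\Theta$.

\emph{Case i, with $q>0$ and $k>b$.} For $0<p<1$ and $z\in\R/2\pi\mathbb Z$ let $A(z)=(k+\kappa)(1+p\cos z)$. Define $\eta(z)>0$ by
\[
\frac{d}{dz}\ln(A\eta)=2k-A-\frac{(k^2-\kappa^2)\sqrt{1-p^2}}A,\qquad\int_0^{2\pi}\eta\,dz=2\pi .
\]
The right side of the differential equation has mean zero, so $\eta$ is periodic. Relate $z$ to $y$ by $dy=\eta\,dz$, so that $Z=\partial_\tau+\partial_z$. For $S=\kappa\tau+(k+\kappa)p\sin z$ we have $Z(S+K)=A$, and \eqref{C:V} becomes
\[
\cV=(1-q)(\kappa^2-k^2)+qA\Big[A-2k+\frac d{dz}\ln(A\eta)\Big]=(\kappa^2-k^2)\big(1-q+q\sqrt{1-p^2}\big).
\]
This tends to $\Theta$ as $\kappa\to b$ and $p\to1$, and \eqref{C:goal} follows.

\emph{Case i, with $q>0$ and $k<0$.} Let $m=2q|k|$. For $|y|\leq1$ put
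\[
\eta=2|k|\sqrt{y^2+e^{-2m\tau}},\qquad\sinh z=e^{m\tau}y,\qquad S=\Big(\kappa+\frac m2\Big)\tau+\frac z2+f(z),
\]
and extend $\eta$ to a smooth positive function of all $y$. Then $z_\tau=m\tanh z$, $Zz=2|k|+m\tanh z$ and $\eta_y=2|k|\tanh z$. Hence
\[
\cV=A_2(f''+f'^2)+A_1f'+A_0,
\]
where the $A_j$ are polynomials in $\tanh z$ and $A_2\geq q(2|k|-m)^2>0$. At $\tanh z=-1$ this expression equals
\[
(1-q)\big[(\kappa-mf')^2-k^2\big]+q\big(\kappa+(2|k|-m)f'\big)^2+A_2f''.
\]
So, as $z\to-\infty$, we have $A_1\to0$ and $A_0\to\kappa^2-(1-q)k^2>v$. Take $f=-(z+R^2)^2/(2R)$ with $R$ large. For $z\leq-R^2/2$ we get $\cV\geq A_0-A_1^2/(4A_2)-A_2/R\geq v$. For $z\geq-R^2/2$ we have $|f'|\geq R/2$, so again $\cV\geq v$. Since $dy=e^{-m\tau}\cosh z\,dz$, we have $\int_{-1}^1e^{2S}dy\asymp e^{2\kappa\tau}$, and \eqref{C:goal} holds. For $|y|\geq\frac12$ and large $\tau$ we have $S\leq-c\tau^2$.

\emph{Case ii.} After a rotation, $(b^2-k^2)'<0$ on an arc $|y|\leq y_1$. Put
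\[
\eta=-\tau^{-3/2},\qquad z=y-2q\tau^{-1/2},\qquad S=B-\tau^{1/3}-\tau^{9/4}z^2 .
\]
The integral conditions in \eqref{C:goal} and the decay for $|y|\geq y_1/2$ are clear. We have $(1-q)S_\tau^2+q(ZS)^2=(S_\tau+q\eta S_y)^2+q(1-q)(\eta S_y)^2$, with
\[
S_\tau+q\eta S_y=b-qb'\tau^{-1/2}-\tfrac13\tau^{-2/3}-\tfrac94\tau^{5/4}z^2,\qquad\eta S_y=2\tau^{3/4}z-b'\tau^{-1/2}.
\]
Also $ZK=k-k'\tau^{-1/2}$, while $S_{\tau\tau}$ and $Z^2(S+K)$ are $O(\tau^{-3/4}+\tau^{1/4}z^2)$. Using $(b+t)^2\geq b^2+2bt$ we obtain
\[
\cV\geq b^2-k^2-q(b^2-k^2)'\tau^{-1/2}-C\tau^{-2/3}+\big(2q(1-q)\tau^{3/2}-C\tau^{5/4}\big)z^2 .
\]
This is at least $b^2-k^2$ for large $\tau$.
\end{proof}

2. Theorem \ref{Opt}\,ii with $k=0$ shows that the bound on $\|\D\|$ cannot be deleted from \cite[Theorem 4.6]{NN3}. It can be deleted as soon as the right side of \eqref{I:old} is multiplied by a constant greater than $1$.

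\begin{proposition}\label{Strict}
Suppose that Assumptions A and Q hold, and that for some $c_0>0$
\[
V\geq N\big((1+2c_0)b^2-(1-q)k^2-C\tau^{-4}\big)-C .
\]
Then $H$ is essentially self-adjoint.
\end{proposition}

\begin{proof}
Let $\psi$ be an $E$-solution and let $f$ be Lipschitz with compact support. Testing the equation with $f^2\psi$ gives $h[f\psi]-E\|f\psi\|^2=\int|\nabla f|_\D^2\psi^2\rho\,dx$. By Lemma \ref{H}, $H$ is bounded below and, for $E$ negative enough,
\[
\int\big(1+(1+2c_0)b^2N\big)f^2\psi^2\rho\,dx\leq\int|\nabla f|_\D^2\psi^2\rho\,dx .
\]
Let $I(\lambda)=\int e^{-2\lambda\tau}N\psi^2\rho\,dx$, which is finite for $\lambda>\sup b$. Suppose that $\lambda>0$ and $I(\lambda)<\infty$. Put $\lambda_1=\lambda/\sqrt{1+c_0}$ and $f=\min\{e^{-\lambda_1\tau},Re^{-\lambda\tau}\}$. Applying the inequality to $\phi_lf$ and letting $l\to\infty$, we obtain it for $f$, with right side at most $\lambda^2\int(N+C)f^2\psi^2\rho\,dx<\infty$. Where $b\geq\lambda_1$ we have $(1+2c_0)b^2-\lambda^2\geq c_0\lambda_1^2$. Where $b<\lambda_1$ we have $Nf^2\leq C$. Letting $R\to\infty$ we get
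\[
\int e^{-2\lambda_1\tau}\psi^2\rho\,dx+c_0\lambda_1^2I(\lambda_1)\leq C\lambda^2\|\psi\|^2,
\]
with $C$ independent of $\lambda$. So the step can be repeated, and $\lambda\to0$ gives $\psi=0$.
\end{proof}

3. In the examples of Theorem \ref{Opt}\,i where $q$ matters, the matrix $\delta^{-\beta}\D$ is not regular. If it is regular and uniformly positive, the coupling $q$ disappears altogether, and Weyl's one-dimensional condition becomes necessary and sufficient. Recall that on a $\cC^2$ domain a regular function extends to $\partial\Omega$, and is H\"older continuous there with exponent $1-s$.

\begin{theorem}\label{Weyl}
Let $\partial\Omega$ be $\cC^2$. On $\Gamma_{\nu_0}$ let $\rho=r\delta^\gamma$, $\D=\delta^\beta\mathbb A$ and $V=v\delta^{\beta-2}$, where $\mathbb A\geq c\mathbf 1$ and where $\beta,\gamma,\ln r,v$ and the entries of $\mathbb A$ are regular. Let $a=\nabla\delta\cdot\mathbb A\nabla\delta$, and suppose that $k^2+v/a>0$ on $\partial\Omega$. Then $H$ is essentially self-adjoint if and only if $k^2+v/a\geq b^2$ on $\partial\Omega$.
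\end{theorem}

\begin{proof}
Assumptions A, $\mathrm T_\beta$ and $\mathrm T_\gamma$ hold. Assumption Q holds with $q=0$ and $\bn=\mathbb A\nabla\delta/a$, so that $\be=-\D\nabla\tau$ near $\partial\Omega$. Sufficiency follows from Theorem \ref{M}.

For necessity, let $\kappa=(k^2+v/a)^{1/2}$ near $\partial\Omega$, extended to a positive locally Lipschitz function on $\Omega$. Fix $0<\eta<\min\{1-s,\inf\kappa\}$ and put $g=-(\min\{\kappa,b\}-\eta)_+\tau$. Then $|\nabla g|^2_\D\leq(\kappa-\eta/2)^2N+C$. Let $\cQ$ be the completion of the real space $\cC_0^\infty(\Omega)$ in the norm $(h_0[\varphi]+\int(1+N)\varphi^2\rho\,dx)^{1/2}$. The form $\mathfrak t[f,\varphi]=(h-E)[e^{-g}f,e^g\varphi]$ is bounded on $\cQ$. For $E$ negative enough, Lemma \ref{H} gives
\[
\mathfrak t[\varphi,\varphi]=h_0[\varphi]+\int(V-E-|\nabla g|_\D^2)\varphi^2\rho\,dx\geq c\int(1+N)\varphi^2\rho\,dx .
\]
Also $\mathfrak t[\varphi,\varphi]\geq h_0[\varphi]-C\int(1+N)\varphi^2\rho\,dx$, so $\mathfrak t$ is coercive.

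Suppose that $\kappa<b$ at $x_0\in\partial\Omega$. Let $\mathcal U$ be a small ball about $x_0$ on which $b-\kappa\geq c$, and let $\zeta\in\cC_0^\infty(\mathcal U)$ equal $1$ near $x_0$. Put $u=e^{(k+\kappa)\tau}$. On $\mathcal U\cap\Omega$,
\[
u^2\rho\asymp\delta^{-1+2(b-\kappa)},\qquad Ne^{2g}u^2\rho\asymp\delta^{-1-2\eta}.
\]
So $\|\zeta u\|<\infty$ and $e^g\zeta u\notin\cQ$. Next, $\D\nabla(\zeta u)=-(k+\kappa)\zeta u\be+u\D(\nabla\zeta+\zeta\tau\nabla(k+\kappa))$. We integrate the first term by parts, using \eqref{S:e} and $V=(\kappa^2-k^2)N$. For compactly supported Lipschitz $\varphi$ this gives
\[
|h[\zeta u,\varphi]|\leq C\int_{\mathcal U\cap\Omega}\tau\delta^{1-s}u\big(N^{1/2}|\nabla\varphi|_\D+N|\varphi|\big)\rho\,dx .
\]
Since $\eta<1-s$, the functional $\varphi\mapsto(h-E)[\zeta u,e^g\varphi]$ is bounded on $\cQ$. By the Lax--Milgram theorem it equals $\mathfrak t[f,\cdot\,]$ for some $f\in\cQ$. As $e^{-2g}\leq C(1+N)$, the function $\zeta u-e^{-g}f$ is a nonzero $E$-solution, with $E$ below the lower bound of $H$.
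\end{proof}

4. Let $\rho=1$, $V=0$ and $|\nabla\delta|_\D^2\leq C\delta^\beta$ with constant $\beta$. By Corollary \ref{Mink}, $H_0$ is essentially self-adjoint whenever
\[
|\Gamma_\nu|\leq C\nu^\sigma\qquad\text{and}\qquad\beta\geq2-\frac\sigma2 .
\]
For an Ahlfors regular boundary of dimension $d_H$ one has $\sigma=d-d_H$. Robinson \cite{Ro1} obtained the range $\beta>2-(d-d_H)/2$ for asymptotically isotropic $\D$, on the condition that the boundary Hardy constant has its standard value. He verified this condition for $\cC^{1,1}$ domains, convex domains and their complements \cite{Ro2}, and showed that it fails in general. Thus on bounded domains neither that condition nor isotropy is needed, and the endpoint is included.

\medskip
5. For Schr\"odinger operators the small volume required by Theorem \ref{Rough} is supplied by a ground state transformation. Let $\mathcal L(t)=\frac1t+\frac1{t\ln t}+\frac1{t\ln t\ln\ln t}+\cdots$, with any finite number of terms. The next result was proved in \cite{NN1} for $\cC^2$ domains, where its constants are already optimal. On Lipschitz domains the Hardy inequality with constant $\frac14$, on which that proof rests, is false in general.

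\begin{theorem}\label{Lip}
Let $\Omega$ be a bounded Lipschitz domain. If $V\geq\delta^{-2}\big(\frac34-\mathcal L(\tau)\big)-C$ near $\partial\Omega$, then $-\Delta+V$ is essentially self-adjoint on $\cC_0^\infty(\Omega)$.
\end{theorem}

\begin{proof}
Let $\varphi_1>0$ be the first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda_1$. We need the known estimate
\begin{equation}\label{C:phi}
\int_{\Gamma_\nu}\varphi_1^2\,dx\leq C\nu^3,
\end{equation}
and recall its proof by translations, as in \cite{Sa}. Multiply $\varphi_1$ by a smooth cut-off supported in a chart where $\Omega$ lies above a Lipschitz graph, and extend by zero. The product $u\in H_0^1(\Omega)$ satisfies $-\Delta u=f\in L^2$ in $\Omega$. For small $t>0$ the upward translate $u_t=u(\cdot-te_d)$ also lies in $H^1_0(\Omega)$. Hence
\[
\int|\nabla(u-u_t)|^2dx=2\int\nabla u\cdot\nabla(u-u_t)\,dx=2\int_\Omega f(u-u_t)\,dx\leq Ct .
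\]
On the strip of height $t$ above the graph $u_t$ vanishes. So over this strip $\int|\nabla u|^2\leq Ct$, and then $\int u^2\leq Ct^3$ by the Poincar\'e inequality in $x_d$. Finitely many charts give \eqref{C:phi}.

Division by $\varphi_1$ preserves $\cC_0^\infty(\Omega)$. It transforms $-\Delta+V$ unitarily into \eqref{I:H} with $\rho=\varphi_1^2$, $\D=\mathbf 1$ and potential $V+\lambda_1$. In Theorem \ref{Rough} take $B=\tau$, $K=\tau/2$ and $F=F(\tau)$, with $F'=(\frac34-\mathcal L)^{1/2}$ for large $\tau$. The first condition in \eqref{E:K} follows from \eqref{C:phi}. Since $\mathcal L^2$ is integrable at infinity,
\[
\sqrt{F^2+K^2}\geq\frac{\sqrt3}2F+\frac12K\geq\tau-\frac12\int^\tau\mathcal L(t)\,dt-C .
\]
So the series in \eqref{E:K} dominates a multiple of $\sum_l(l\ln l\,\ln\ln l\cdots)^{-1}=\infty$.
\end{proof}

6. In \cite[Section 5]{NN3} the problem is posed of finding the critical exponent $\alpha$ for $\D\sim\delta^{3/2}(\ln\frac1\delta)^\alpha$, with $\rho=1$ and $V=0$, and essential self-adjointness is proved for $\alpha\leq\frac14$. The critical value is $\frac12$.

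Indeed, suppose only that $|\Gamma_\nu|\leq C\nu$ and $|\nabla\delta|_\D^2\leq C\delta^{3/2}\tau^{1/2}$. Then Theorem \ref{Rough} applies with $B=\frac14(\tau+\ln\tau)$, $K=\frac14(\tau-\ln\tau)$ and $F=1$, because $e^{2B+2K}=e^\tau$ and $e^{2K-2B}=1/\tau$. Conversely, let $\Omega$ be a ball and $\D=\delta^{3/2}\tau^\alpha\mathbf 1$ with $\alpha>\frac12$. Near $\partial\Omega$ the radial equation $H_0u=0$ has the solutions $u=1$ and $u\asymp\delta^{-1/2}\tau^{-\alpha}$. Both are square integrable, so the radial part is in the limit circle case and $H_0$ is not essentially self-adjoint.

\medskip
7. Some questions remain open. We do not know whether $\mathrm T_\beta$ and $\mathrm T_\gamma$ can be dropped when \eqref{I:new}, rather than \eqref{I:old}, holds with a margin. For rough boundaries we have proved only sufficiency; we have not shown that $\beta\geq2-(d-d_H)/2$ is necessary on a given fractal domain. Finally, unbounded domains have not been considered.

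\end{document}
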